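\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,bookmarks=false]{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ints}[1]{\langle#1\rangle}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W[1]}}
\newcommand{\Gb}{\overline{G}}

\begin{document}

\title{Capacitated \(k\)-Center: A Short Separation\\ of Doubling and Highway Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Separation of Doubling and Highway Dimension}
\institute{}
\maketitle

\begin{abstract}
  Feldmann and Vu proved that \textsc{Capacitated \(k\)-Supplier with Outliers} has an efficient parameterized approximation scheme (EPAS) in low doubling dimension, whereas in low highway dimension even \textsc{Capacitated \(k\)-Center} has none unless \(\FPT = \Wone\).
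  We give simpler, self-contained proofs of both theorems.
  Our EPAS shortlists suppliers in one greedy pass and tries all \(k\)-subsets of the shortlist.
  Our reduction is built from stars and is analyzed by two inequalities and a double count.
  Both proofs also give more: the number of outliers is no longer a parameter, and the inapproximability threshold rises from at most \(5/4\) to \(2\).
\end{abstract}

\section{Introduction}

Suppose that a few facilities of limited size are to be placed in a road network so that all but a few customers have a short trip to the facility serving them.
Doubling dimension and highway dimension are two ways to describe such networks.
Feldmann and Vu~\cite{FV} discovered that this placement task is much easier to approximate under the first description than under the second.
The purpose of this paper is to prove their result more simply.

An instance of \textsc{Capacitated \(k\)-Supplier with Outliers (CkSwO)} is a graph \(G = (V,E)\) with positive edge lengths, together with \emph{suppliers} \(V_S \subseteq V\), \emph{clients} \(V_C \subseteq V\), \emph{capacities} \(L \colon V_S \to \mathbb{N}\), and integers \(k \geq 1\) and \(p \geq 0\).
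A \emph{solution} assigns a supplier to every client, except for at most \(p\) \emph{outliers}.
A supplier is \emph{open} if it serves some client, and \emph{closed} otherwise.
At most \(k\) suppliers may be open, and a supplier \(s\) may serve at most \(L(s)\) clients.
The \emph{cost} is the largest distance between a served client and its supplier (zero if no client is served), and \(\OPT\) is the least cost of a solution.
\textsc{Capacitated \(k\)-Center (CkC)} is the case \(V_S = V_C = V\) and \(p = 0\).
We write \(\dist\) for the shortest-path distance in \(G\), and \(B(v,r) = \{u \in V \mid \dist(u,v) \leq r\}\).

In polynomial time, \textsc{CkC} can be approximated within a factor of \(9\)~\cite{An} and \textsc{CkSwO} within a factor of \(25\)~\cite{CK}.
A \emph{parameterized \(c\)-approximation algorithm} with parameter \(q\) finds a solution of cost at most \(c \cdot \OPT\) in time \(\bigO^*(f(q))\), where \(f\) is computable and \(\bigO^*\) hides a polynomial in the input size.
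An \emph{EPAS} achieves \(c = 1 + \varepsilon\) in time \(\bigO^*(f(q,\varepsilon))\) for every \(\varepsilon > 0\).

Highway dimension goes back to Abraham et al.~\cite{AFGW}.
We use the same variant as~\cite{FV}.

\begin{definition}[\cite{FFKP}]
  \label{def:hd}
  Fix a constant \(\gamma \geq 4\).
  A graph has \emph{highway dimension} at most \(h\) if, for all \(r > 0\) and all vertices \(v\), some set of at most \(h\) vertices of \(B(v,\gamma r)\) meets every shortest path that lies in this ball and is longer than \(r\).
\end{definition}

\begin{theorem}
  \label{thm:hd}
  Let \(\gamma \geq 4\) and \(0 < \varepsilon \leq 1\).
  Unless \(\FPT = \Wone\), \textsc{CkC} has no parameterized \((2-\varepsilon)\)-approximation algorithm whose parameters are \(k\), the treewidth, and the highway dimension.
\end{theorem}

This is \cite[Theorem~1]{FV} with \(2\) in place of \(1 + 1/\gamma\).
The algorithmic half of the separation concerns the following parameter.

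\begin{definition}
  \label{def:dd}
  A metric space has \emph{doubling dimension} at most \(\Delta\) if each of its balls can be covered by at most \(2^\Delta\) balls of half the radius.
\end{definition}

Feldmann and Marx~\cite{FM} obtained an EPAS for uncapacitated \textsc{\(k\)-Center} with parameters \(k\) and \(\Delta\) by searching through a net of the metric.
Feldmann and Vu~\cite[Theorem~2]{FV} extended it to \textsc{CkSwO}, with running time \(\bigO^*((k+p)^k \varepsilon^{-\bigO(k\Delta)})\).
Their treatment of capacities was recently carried over to the sum-of-radii objective by Feng et al.~\cite[Theorem~E.1]{Feng}.

\begin{theorem}
  \label{thm:dd}
  Given a \textsc{CkSwO} instance and \(0 < \varepsilon \leq 1\), a solution of cost at most \((1+\varepsilon)\OPT\) can be found in time \(\bigO^*\big((3k)^k (12/\varepsilon)^{k\Delta}\big)\), where \(\Delta\) is the doubling dimension of \((V_S,\dist)\).
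\end{theorem}

Under the usual conventions \(\varepsilon \leq 1/2\) and \(\Delta \geq 1\), the running time is \(\bigO^*(k^k \varepsilon^{-\bigO(k\Delta)})\), which is the bound of~\cite{FV} with \(p\) deleted.
The removal of \(p\) and the threshold \(2\) are both posed as open problems in~\cite{FV}.
That paper also contains an EPAS for the uncapacitated problem in low highway dimension, which is not part of the separation and which we do not revisit.

\subsection{Techniques and their origins}

\paragraph{The algorithm.}
The proof in~\cite{FV} builds a net, bounds its size using \(k+p\) balls and a packing lemma, and divides the suppliers into cells around the net points.
It then guesses which cells the optimum uses and how many suppliers it opens in each.
We need neither the net, nor the cells, nor these guesses.
We sort the suppliers by the number of clients they could serve, skip each one that has \(k\) chosen predecessors nearby, and keep a prefix of the rest.
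One exchange argument shows that this prefix suffices.

From~\cite{FV} we retain the guessing of the cost, the test of a supplier set by a flow or matching, and the idea of passing clients to a nearby supplier that is at least as large.
Ranking suppliers by the smaller of capacity and number of nearby clients, and exchanging clients for others near a well-ranked supplier, are known from constant-factor algorithms~\cite{CK,FG,DL}.
Keeping only a prefix of such a ranking is a standard step for partial covering, see e.g.~\cite[Proposition~1.4]{FKR}.

\paragraph{The reduction.}
The proof in~\cite{FV} puts edge lengths on a construction of Dom et al.~\cite{Dom}, which has separate gadgets for color classes, edge sets and adjacency, linked by bundles of subdivided edges.
We first turn \textsc{Clique} into the task of labelling the edges of a cubic bipartite graph so that all vertex sums take a prescribed value.
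After that, one star per label is enough.
Capacities bound the sums from below on one side of the bipartition and from above on the other, which forces equality.

The labelling step is an arithmetic form of Marx's \textsc{Grid Tiling}~\cite{Marx}.
Closely related problems were shown to be \(\Wone\)-hard by Gutin et al.~\cite{Gutin} and by Marx and Pilipczuk~\cite[Theorem~6.12]{MP}.
Writing numbers in unary by means of clients, and forcing centers by means of large client sets, are ideas of~\cite{Dom}.
Controlling the highway dimension with two edge lengths is the idea of~\cite{FV}.

The only results we use without proof are that \textsc{Clique} is \(\Wone\)-hard when parameterized by the clique size~\cite{book}, and that shortest paths and maximum bipartite matchings can be computed in polynomial time.
The next two sections are independent of each other.

\section{Inapproximability for low highway dimension}
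\label{sec:hd}

This section proves Theorem~\ref{thm:hd}.
Let \((G,k)\) be a \textsc{Clique} instance with vertex set \(\ints{n} = \{1,\ldots,n\}\).
We may assume that \(2 \leq k \leq n\) and that \(G\) has an edge.
Put \(t = 2n^2\).

\paragraph{The labelling problem.}
For \(i,j \in \ints{k}\), let \(P_{i,j}\) consist of the pairs \((v,v)\) with \(v \in \ints{n}\) if \(i = j\), and of the ordered pairs of adjacent vertices of \(G\) if \(i \neq j\).
The bipartite graph \(H\) has sides \(X = \{x_{i,j}\}\) and \(Y = \{y_{i,j}\}\), where the indices range over \(\ints{k}\) and are read modulo \(k\).
Each edge \(e\) of \(H\) carries a list \(\Lambda(e)\).
For all \(i,j\) there is
\begin{itemize}
  \item a \emph{row edge} \(x_{i,j}y_{i,j+1}\) with list \(\ints{n}\),
  \item a \emph{column edge} \(x_{i,j}y_{i+1,j}\) with list \(\{nv \mid v \in \ints{n}\}\), and
  \item a \emph{cell edge} \(x_{i,j}y_{i,j}\) with list \(\{t - u - nv \mid (u,v) \in P_{i,j}\}\).
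\end{itemize}
Every vertex of \(H\) meets one edge of each kind, and every list is a nonempty subset of \(\ints{t}\).
A \emph{labelling} picks a number \(a(e) \in \Lambda(e)\) for each edge \(e\).
Let \(\sigma(z)\) be the sum of the three labels at the vertex \(z\).
The labelling is \emph{exact} if \(\sigma(z) = t\) for all \(z \in X \cup Y\).

\begin{lemma}
  \label{lem:label}
  \(G\) has a \(k\)-clique if and only if \(H\) has an exact labelling.
\end{lemma}
\begin{proof}
  Given a clique \(c_1,\ldots,c_k\), label the row, column and cell edge at \(x_{i,j}\) by \(c_i\), \(nc_j\) and \(t - c_i - nc_j\).
  The same three labels then appear at \(y_{i,j}\), so the labelling is exact.

  Conversely, take an exact labelling, and write the label of \(x_{i,j}y_{i,j}\) as \(t - u_{i,j} - nv_{i,j}\) with \((u_{i,j},v_{i,j}) \in P_{i,j}\).
  A pair \((u,v) \in \ints{n}^2\) is determined by \(u + nv\).
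  So at both \(x_{i,j}\) and \(y_{i,j}\), the row edge has label \(u_{i,j}\) and the column edge has label \(nv_{i,j}\).
  Hence \(u_{i,j} = u_{i,j+1}\) and \(v_{i,j} = v_{i+1,j}\).
  With \(c_i = u_{i,i} = v_{i,i}\) we get \((c_i,c_j) = (u_{i,j},v_{i,j}) \in P_{i,j}\) for all \(i,j\), so \(c_1,\ldots,c_k\) is a clique.
  \qed
\end{proof}

We now build a \textsc{CkC} instance \((\Gb,K,L)\).
It depends on an integer \(\lambda \geq 2\gamma\), and uses the numbers
\[
  K = \abs{X} + \abs{E(H)} = 4k^2, \qquad R = 2t + K + 1, \qquad M = 4R.
\]

\paragraph{Long edges.}
Start with the vertices \(X \cup Y\) and no edges.
For every \(x \in X\), add a \emph{guard} \(g_x\) adjacent to \(x\).
For every edge \(e = xy\) of \(H\), add a guard \(g_e\), and for every \(a \in \Lambda(e)\) add a \emph{selector} \(s_{e,a}\) adjacent to \(x\), \(y\) and \(g_e\).
All these edges are \emph{long}: they have length \(\lambda\).

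\paragraph{Stars and capacities.}
Make each of the vertices above the root of its own \emph{star}, by attaching new leaves with edges of length \(1\).
Leaves have capacity \(1\), and the remaining data are as follows.
\begin{center}
  \renewcommand{\arraystretch}{1.15}
  \begin{tabular}{l@{\qquad}l@{\qquad}l}
    \hline
    root & size of the star, with the root & capacity of the root \\
    \hline
    selector \(s_{e,a}\) & \(2a\) & \(M(t-a) + R\) \\
    \(x \in X\) & \(1\) & \(T_x - 2t + K + 2\) \\
    \(y \in Y\) & \(2Mt\) & \(1\) \\
    guard & \(K+1\) & \(1\) \\
    \hline
  \end{tabular}
\end{center}
Here \(T_x\) is the total size of the stars of the selectors adjacent to \(x\).
The three lists at \(x\) contain labels adding up to \(t\), so \(T_x \geq 2t\) and all capacities are positive.
The construction takes polynomial time.

\begin{lemma}
  \label{lem:param}
  The treewidth and the highway dimension of \(\Gb\) are at most \(6k^2 + 1\).
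\end{lemma}
\begin{proof}
  Let \(Z\) consist of \(X\), \(Y\) and the guards.
  Then \(\abs{Z} = 6k^2\), and every long edge has an end in \(Z\).
  Thus \(\Gb - Z\) is a forest, which bounds the treewidth.
  If \(r \geq 2\), then a path longer than \(r\) cannot stay within one star, so it meets \(Z\).
  If \(r < 2\), then \(\gamma r < \lambda\), so a ball of radius \(\gamma r\) lies within one star.
  Every path of positive length in that ball contains the root.
  \qed
\end{proof}

\begin{lemma}
  \label{lem:yes}
  If \(H\) has an exact labelling, then \((\Gb,K,L)\) has a solution of cost at most \(\lambda + 1\).
\end{lemma}
\begin{proof}
  Open \(X\) and the selectors \(s_{e,a(e)}\), which makes \(K\) vertices.
  For \(e = xy\), let \(s_{e,a(e)}\) serve its own star and the star of \(g_e\), at most \(R\) clients together, and also \(M(t - a(e))\) clients in the star of \(y\).
  The three shares at \(y\) add up to \(M(3t - \sigma(y)) = 2Mt\), the size of its star.
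  Let \(x \in X\) serve itself, the star of \(g_x\), and the stars of the closed selectors adjacent to \(x\).
  These are \(1 + (K+1) + (T_x - 2\sigma(x)) = L(x)\) clients.
  Now every vertex is served within distance \(\lambda + 1\).
  \qed
\end{proof}

\begin{lemma}
  \label{lem:no}
  If \((\Gb,K,L)\) has a solution of cost less than \(2\lambda\), then \(H\) has an exact labelling.
\end{lemma}
\begin{proof}
  A path shorter than \(2\lambda\) has at most one long edge, so every client is served from its own star or from an adjacent star.
  The \(K+1\) clients in the star of a guard cannot all be served by vertices of capacity \(1\).
  Hence every \(x \in X\) is open, and every edge \(e\) of \(H\) has an open selector \(s_{e,a(e)}\).
  These are already \(K\) vertices, so no other vertex is open.
  We show that the labelling \(a\) is exact.

  Let \(x \in X\).
  Only \(x\) can serve the star of \(g_x\) and the stars of the closed selectors adjacent to \(x\).
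  Therefore
  \[
    (K+1) + (T_x - 2\sigma(x)) \leq T_x - 2t + K + 2,
  \]
  and since \(\sigma(x)\) is an integer, \(\sigma(x) \geq t\).

  Let \(y \in Y\).
  Only the three open selectors adjacent to \(y\) can serve its star.
  Therefore
  \[
    2Mt \leq M(3t - \sigma(y)) + 3R,
  \]
  and since \(3R < M\), we get \(\sigma(y) \leq t\).

  Every edge of \(H\) has one end in \(X\) and one in \(Y\), so \(k^2 t \leq \sum_{x \in X} \sigma(x) = \sum_{y \in Y} \sigma(y) \leq k^2 t\).
  Hence all the vertex sums equal \(t\).
  \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hd}]
  Choose an integer \(\lambda \geq \max\{2\gamma, 2/\varepsilon\}\), so that \((2-\varepsilon)(\lambda+1) < 2\lambda\).
  Suppose that the approximation algorithm exists, and run it on \((\Gb,K,L)\) for at most its promised time.
  By Lemma~\ref{lem:param} and \(K = 4k^2\), this time is \(\bigO^*(f(k))\) for a computable \(f\).
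  By Lemmas~\ref{lem:label}, \ref{lem:yes} and~\ref{lem:no}, it returns a solution of cost less than \(2\lambda\) exactly when \(G\) has a \(k\)-clique.
  Thus \(\FPT = \Wone\).
  \qed
\end{proof}

\section{EPAS for bounded doubling dimension}
\label{sec:dd}

This section proves Theorem~\ref{thm:dd}.
Fix a \textsc{CkSwO} instance, \(0 < \varepsilon \leq 1\), and a guess \(\varrho \geq 0\) for the optimum cost.
The \emph{weight} of a supplier \(s\) is the number of clients it could serve within distance \(\varrho\), namely
\[
  w(s) = \min\{L(s), \abs{B(s,\varrho) \cap V_C}\}.
\]

\paragraph{The shortlist.}
Scan the suppliers in order of non-increasing weight, and \emph{mark} the current one unless \(k\) suppliers within distance \(\varepsilon\varrho\) of it are already marked.
Afterwards, let \(m \geq 1\) be the largest number of marked suppliers in a ball \(B(s,3\varrho)\) with \(s \in V_S\).
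The \emph{shortlist} \(Q\) consists of the first \(km\) marked suppliers, or of all of them if there are fewer.

\medskip
The shortlist is computed in polynomial time and without knowing \(\Delta\).
The dimension enters only through the following bound.

\begin{lemma}
  \label{lem:size}
  \(m \leq k(12/\varepsilon)^\Delta\).
\end{lemma}
\begin{proof}
  Applying Definition~\ref{def:dd} \(\lceil \log_2(6/\varepsilon) \rceil\) times covers \(B(s,3\varrho) \cap V_S\) by at most \((12/\varepsilon)^\Delta\) sets of diameter at most \(\varepsilon\varrho\).
  Once \(k\) suppliers of such a set are marked, the scan marks no more of them.
  \qed
\end{proof}

A supplier misses the shortlist either because it was skipped or because it came too late.
In the first case a shortlisted neighbor can take over its clients.
In the second case a shortlisted supplier can serve equally many clients elsewhere.

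\begin{lemma}
  \label{lem:exchange}
  If \(\OPT \leq \varrho\), then some solution of cost at most \((1+\varepsilon)\varrho\) opens only suppliers of \(Q\).
\end{lemma}
\begin{proof}
  Consider the solutions in which suppliers in \(Q\) serve within distance \((1+\varepsilon)\varrho\) and all other suppliers serve within distance \(\varrho\).
  An optimum solution is of this kind.
  Choose one with the fewest open suppliers outside \(Q\), and suppose that \(u \notin Q\) is open.
  It serves \(\ell \leq w(u)\) clients.
  Close \(u\) and leave these clients unserved, so that at most \(k-1\) suppliers are open.

  It suffices to find a closed \(s \in Q\) that precedes \(u\) in the scan and has at least \(\ell\) unserved clients within distance \((1+\varepsilon)\varrho\).
  Indeed, \(L(s) \geq w(s) \geq w(u) \geq \ell\), so \(s\) can serve \(\ell\) of them.
  This restores the number of outliers and contradicts the choice of the solution.

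  \emph{Case 1: fewer than \(km\) marked suppliers precede \(u\).}
  They all belong to \(Q\), and \(u\) is unmarked, as otherwise it would belong to \(Q\) too.
  So \(k\) of them lie within distance \(\varepsilon\varrho\) of \(u\), and one of these, \(s\), is closed.
  The \(\ell\) former clients of \(u\) are within distance \((1+\varepsilon)\varrho\) of \(s\).

  \emph{Case 2: at least \(km\) marked suppliers precede \(u\).}
  Then \(Q\) consists of \(km\) predecessors of \(u\).
  At most \((k-1)m\) of them lie within distance \(3\varrho\) of an open supplier.
  Let \(s\) be any other member of \(Q\); in particular, \(s\) is closed.
  Every served client is within distance \(2\varrho\) of an open supplier, so all clients in \(B(s,\varrho)\) are unserved.
  There are at least \(w(s) \geq \ell\) of them.
  \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:dd}]
  Try every \(\varrho \in \{\dist(u,v) \mid u,v \in V\}\), compute its shortlist \(Q\), and try every \(S \subseteq Q\) of size \(\min\{k,\abs{Q}\}\).
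  To test \(S\), give each \(s \in S\) exactly \(\min\{L(s),\abs{V_C}\}\) slots, available to the clients within distance \((1+\varepsilon)\varrho\) of \(s\), and add \(\min\{p,\abs{V_C}\}\) outlier slots, available to all clients.
  A solution of cost at most \((1+\varepsilon)\varrho\) opening only suppliers of \(S\) exists exactly when all clients can be matched to distinct slots, and the matching provides one.
  Output the cheapest solution found.

  If the instance has a solution, then \(\varrho = \OPT\) is among the values tried, so by Lemma~\ref{lem:exchange} the output costs at most \((1+\varepsilon)\OPT\).
  By Lemma~\ref{lem:size}, each value of \(\varrho\) requires at most
  \[
    \binom{km}{k} \leq (3m)^k \leq (3k)^k (12/\varepsilon)^{k\Delta}
  \]
  matching computations.
  \qed
\end{proof}

\section{Open Problems}

We have not shown that the threshold in Theorem~\ref{thm:hd} is best possible.
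The parameterized \(2\)-approximation of Goyal and Jaiswal~\cite{GJ} may open several centers at one location, as noted in~\cite{FG}, and so does not settle this.
Can \textsc{CkC}, as defined here, be approximated within \(2 + \varepsilon\) when the parameters are \(k\) and the highway dimension?
Also, our reduction does not produce planar graphs, so it leaves untouched the question from~\cite{FV} of whether the hardness survives on them.

\end{document}
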